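\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ini}{\mathrm{in}}

\begin{document}
\title{Global hydrostatic limit of the two-dimensional ideal incompressible MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hydrostatic equations arise formally from an incompressible flow in a channel whose width $\delta$ tends to zero. For an ideal fluid they are ill-posed in Sobolev spaces and form singularities. Renardy showed that a magnetic field along the channel can restore local well-posedness. We prove that the hydrostatic ideal MHD equations have unique global solutions for small localized perturbations of a uniform field, and that these solutions approximate the flow in the channel with an error $O(\delta^2)$, uniformly for $0\le t<\infty$. As far as we know, this is the first justification of a hydrostatic approximation for all time in the absence of dissipation. The data need only be differentiable along the magnetic field lines, so the vorticity and the current may be arbitrarily large or singular. The proof uses the null structure of Alfv\'en waves, flux coordinates, and three levels of weighted estimates.
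\end{abstract}

\tableofcontents

\section{Introduction}

Conducting fluids often occupy regions that are long in the direction of the magnetic field and thin across it. The simplest example is an ideal incompressible fluid in the channel $\R\times(0,\delta)$, $0<\delta\le1$, with impermeable and perfectly conducting walls. Write the coordinates as $(x,\delta y)$, the velocity as $(u^1,\delta u^2)$ and the magnetic field as $(B^1,\delta B^2)$. On $\Omega=\R\times(0,1)$ the equations of magnetohydrodynamics (MHD) become
\begin{equation}\label{mhd}
\begin{cases}
\p_tu^1+u\cdot\nabla u^1-B\cdot\nabla B^1+\p_xp=0,\\
\delta^2(\p_tu^2+u\cdot\nabla u^2-B\cdot\nabla B^2)+\p_yp=0,\\
\p_tB+u\cdot\nabla B=B\cdot\nabla u,\qquad \operatorname{div}u=\operatorname{div}B=0,\\
u^2=B^2=0\quad\text{on }y=0,1,
\end{cases}
\end{equation}
where $p$ is the total pressure. Superscripts on vectors denote components.

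The case $\delta=0$ is the \emph{hydrostatic MHD system}. In it $u^2=-\int_0^y\p_xu^1$ has no evolution equation of its own, and the term $u^2\p_yu^1$ costs a horizontal derivative. For $\delta>0$ the same difficulty takes another form. A perturbation of size $\epsilon$ in \eqref{mhd} has physical vorticity of size $\epsilon/\delta$, so the classical theory gives only a lifespan of order $\delta/\epsilon$.

Does the hydrostatic system have global solutions for an open set of data? If so, do they describe the flow in the channel for all time? We answer both questions affirmatively near the equilibrium $(u,B)=(0,e_1)$.

\subsection{Review of related works}

Without a magnetic field, the hydrostatic equations are ill-posed in Sobolev spaces (Renardy \cite{R1}, Han-Kwan and Nguyen \cite{HN}), and smooth solutions can blow up (Cao, Ibrahim, Nakanishi and Titi \cite{CINT}, Wong \cite{W}). Local solutions exist for analytic data \cite{KTVZ} and for convex velocity profiles \cite{B1,MW}. For convex profiles the limit $\delta\to0$ was justified, locally in time, by Grenier \cite{G}, Brenier \cite{B2}, and Masmoudi and Wong \cite{MW}. The global justifications known to us, such as \cite{LT,PZZ}, depend on viscosity.

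The closest work on our problem is that of Renardy \cite{R2}, who proved local well-posedness of the hydrostatic MHD system for sub-Alfv\'enic flows. A tangential field has a similar effect on the Prandtl equations, as shown by Liu, Xie and Yang \cite{LXY}. We know of no previous global result for \eqref{mhd} with $\delta=0$.

Global ideal MHD flows near a uniform field were first constructed by Bardos, Sulem and Sulem \cite{BSS}; see also \cite{HXY,CL1,WZ}. These theorems require small vorticity and current. Xu \cite{X} obtained bounds in thin three-dimensional slabs that are uniform in the thickness, but the limit there is planar MHD and does not depend on the thin variable. Building on the local theory of Sun, Wang and Zhang \cite{SWZ}, Cai and Lei \cite{CL2} constructed global current-vortex sheets in a channel of fixed width, with one interface and small vorticity on either side of it. Cai \cite{C} treated a plasma-vacuum interface. Our argument starts from the main idea of \cite{CL2}.

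For local MHD solutions of low regularity we mention Hmidi \cite{H} and Giardi \cite{Gi}. For the Euler equations, vortex sheets have been obtained as limits of thin layers for analytic data and short times \cite{BP,CLS,EFM}.

\subsection{Els\"asser variables and flux coordinates}

Let $Z_\pm=u\pm B$. We consider solutions with $B^1>0$ and $\int_0^1Z^1_\pm\,dy=\pm1$; the latter holds whenever $Z_\pm\to\pm e_1$ at infinity. The flux function $z=\int_0^yB^1\,dy'\in[0,1]$ is constant on field lines and is transported by the flow. We use it as a coordinate and write
\[
y=h(t,x,z),\qquad J=h_z=1/B^1 .
\]
\emph{From now on $\p_t$ and $\p_x$ are taken at fixed $z$.} Thus $\p_x=(B^1)^{-1}B\cdot\nabla$ differentiates along field lines. We put
\[
\p_\pm=\p_t\pm\p_x,\qquad |f|_k=\sum_{j\le k}|\p_x^jf|,\qquad \jp r=(1+r^2)^{1/2}.
\]
Our unknowns are $\xi_\pm=J(Z_\pm^1\mp1)$, which satisfy $\int_0^1\xi_\pm\,dz=0$. They determine the solution through
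\begin{equation}\label{rec}
\begin{gathered}
J=1-\tfrac12(\xi_+-\xi_-),\qquad h=\int_0^zJ,\qquad \lambda_\pm=\frac{\xi_\pm}J,\qquad \zeta_\pm=-\p_x\int_0^z\xi_\pm,\\
Z_\pm=(\pm1+\lambda_\pm,\ \zeta_\pm+\lambda_\pm h_x).
\end{gathered}
\end{equation}
We call a bounded weak solution of this kind \emph{regular along field lines} if, locally uniformly in time, $B^1$ has a positive lower bound and $\xi_\pm$, $\delta\zeta_\pm$ and their first derivatives in $t$ and $x$ lie in $L^2\cap L^\infty(\Omega)$. Nothing is assumed about derivatives in $z$.

\subsection{Main results}

\begin{thm}[Global solutions]\label{T1}
Let $\sigma>1$. There are $\epsilon_0,C>0$, depending only on $\sigma$, with the following property. Let $0\le\delta\le1$, $\epsilon\le\epsilon_0$, and let $\xi_\pm^\ini$ be measurable functions on $\Omega$ with
\begin{equation}\label{data}
\int_0^1\xi^\ini_\pm\,dz=0,\qquad |\xi_\pm^\ini|_{10}\le\epsilon\jp x^{-2\sigma}.
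\end{equation}
Then \eqref{mhd} has a unique global solution with these data that is regular along field lines. It satisfies
\begin{equation}\label{decay}
|\xi_\pm|_5\le C\epsilon\jp{x\pm t}^{-2\sigma},\qquad
|\p_\mp\xi_\pm|_4\le C\epsilon^2\jp{x+t}^{-2\sigma}\jp{x-t}^{-2\sigma}.
\end{equation}
Suppose in addition that, for some interval $I\subset(0,1)$ and some $M$ of any size,
\begin{equation}\label{lip}
|\xi_\pm^\ini(x,z)-\xi_\pm^\ini(x,z')|\le M\jp x^{-2\sigma}|z-z'|\qquad(z,z'\in I).
\end{equation}
Then $u$ and $B$ are Lipschitz functions of $(t,x,y)$ in the region $\{z\in I\}$, with constant $C(M+\epsilon)$.
\end{thm}

\begin{thm}[Hydrostatic limit]\label{T2}
Let $\xi^\delta_\pm$, $0\le\delta\le1$, be the solutions of Theorem \ref{T1} with common data. Then
\[
\sup_{t\ge0}\big\||\xi^\delta_\pm-\xi_\pm^0|_1\big\|_{L^2(\Omega)}\le C\epsilon^2\delta^2 .
\]
If \eqref{lip} holds with $I=(0,1)$, then in the Eulerian variables $(x,y)$
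\[
\sup_{t\ge0}\Big(\|u^\delta-u^0\|_{L^2(\Omega)}+\|B^\delta-B^0\|_{L^2(\Omega)}\Big)\le C(1+M)\epsilon^2\delta^2 .
\]
\end{thm}

\begin{thm}[Stability]\label{T3}
Two solutions of Theorem \ref{T1} with the same $\delta$ satisfy
\[
\sup_{t\ge0}\sum_\pm\big\||\xi_\pm-\tilde\xi_\pm|_1\big\|_{L^2(\Omega)}\le C\sum_\pm\big\|\jp x^\sigma|\xi^\ini_\pm-\tilde\xi_\pm^\ini|_2\big\|_{L^2(\Omega)} .
\]
\end{thm}

\begin{rem}
Conditions \eqref{data} and \eqref{lip} hold for all admissible Eulerian data such that $u^1$, $B^1-1$ and their ordinary derivatives up to order $10$ are bounded by a small multiple of $\jp x^{-2\sigma}$. No analyticity, convexity or monotonicity is needed. By \eqref{decay}, $\xi_\pm(t,x\mp t,z)$ converges uniformly as $t\to\infty$, at the rate $t^{1-2\sigma}$. So the solutions scatter to free Alfv\'en waves, uniformly in $\delta$.
\end{rem}

\begin{rem}
Suppose that $\xi^\ini_\pm$ and its first two $x$-derivatives satisfy \eqref{lip} on each side of $z=z_0$. The solution is then a current-vortex sheet along $y=h(t,x,z_0)$. Reflect the data evenly at the walls and mollify in $z$ at scale $\ell$. This preserves \eqref{data} and produces global Lipschitz solutions with a layer of thickness $\ell$. By Theorem \ref{T3} they stay within $O(\ell^{1/2})$ of the sheet for all time, uniformly in $\delta$. Theorem \ref{T1} also allows infinitely many sheets. On the other hand, it requires more derivatives along field lines than \cite{CL2} does.
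\end{rem}

\subsection{Main ideas and sketch of the proof}

\textbf{The null structure.} Alfv\'en waves interact only with waves travelling in the opposite direction. Cai and Lei \cite{CL2} showed that this remains true for the motion of an interface and for the pressure. To control the low frequencies of the pressure they found the identity
\begin{equation}\label{pid}
\int_0^1(p+\lambda_+\lambda_-)\,dy=0 .
\end{equation}
When $\delta=0$, this identity is the entire pressure law, and it is a null form. This suggests that their mechanism survives in the limit.

To use it, we treat every field line as an interface. Coordinates of this type are classical; see \cite{B1,LXY}. We find that they turn \eqref{mhd} into a one-dimensional quasilinear wave system whose coefficients contain no $z$-derivative. The parameter $\delta$ enters only through an orthogonal projection, which commutes with $\p_t$ and $\p_x$. The projection removes the vertical mean, as in \eqref{pid}, and therefore its kernel decays exponentially, uniformly in $\delta$.

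\textbf{Three levels of estimates.} As in \cite{CL2}, the highest derivatives carry a light weight and lower derivatives carry a heavier one. Both levels are measured in $L^2_z$. Since no Sobolev embedding across field lines is available, we need a third level in $L^\infty_z$. The constraints give one $z$-derivative of the vertical components and of the horizontal pressure gradient. The remaining unknowns $\lambda_\pm$ are then integrated along characteristics, as in \cite{BSS}. In place of the ghost weights of \cite{CL2} we use Kato's uniformly local norms \cite{K}, which match the pointwise bounds of the third level.

\subsection{Further discussions}

We do not treat large amplitudes or perturbations that fail to decay. In a thin three-dimensional slab, flows with $B=e_1$ that are independent of $x_1$ solve the hydrostatic Euler equations in the transverse plane, so we do not expect an analogue in Sobolev spaces. The case of a thin three-dimensional tube is left open.

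Section 2 contains the reformulation and the main a priori estimate. That estimate is proved in Sections 3--6. The theorems are deduced in Section 7, using the local theory of Section 8.

\section{Equations in flux coordinates, null condition and various energies}

\subsection{The wave system}

Since $z$ is transported by both $Z_+$ and $Z_-$, the Eulerian operator $\p_t+Z_\pm\cdot\nabla$ becomes
\[
D_\pm=\p_\pm+\lambda_\pm\p_x,
\]
and $Z^2_\pm=D_\pm h$. The chain rule gives $J\operatorname{div}Z_\pm=\p_\pm J+\p_x\xi_\pm$. Hence
\begin{equation}\label{cont}
\p_\pm J=-\p_x\xi_\pm,\qquad \p_\pm h=\zeta_\pm .
\end{equation}
This yields \eqref{rec}. In view of the formula for $J$, \eqref{cont} is equivalent to $\p_-\xi_+=\p_+\xi_-$. Define
\begin{gather*}
\eta_\pm=\delta\zeta_\pm,\qquad w_\pm=(\xi_\pm,\eta_\pm),\qquad \beta=\delta h_x=\tfrac12(\eta_+-\eta_-),\qquad \alpha_\pm=\lambda_\pm(1\mp\tfrac12\lambda_\mp),\\
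G=\begin{pmatrix}(1+\beta^2)/J&\beta\\ \beta&J\end{pmatrix},\qquad N=\alpha_-\p_xw_++\alpha_+\p_xw_- .
\end{gather*}
Let $\V\subset L^2(\Omega;\R^2)$ be the closed subspace of fields $(\theta_z,-\delta\theta_x)$ with $\theta=0$ at $z=0,1$, and let $P$ be the orthogonal projection onto it. For $\delta=0$, $\V$ consists of the fields $(V^1,0)$ with $\int_0^1V^1dz=0$. For every $\delta$,
\begin{equation}\label{zder}
\p_zV^2=-\delta\p_xV^1\quad(V\in\V),\qquad \p_z\Pi^1=\delta\p_x\Pi^2\quad(\Pi\in\V^\perp),
\end{equation}
and the second relation characterizes $\V^\perp$. Both spaces are invariant under translations in $x$.

\begin{lem}\label{Lsys}
For solutions regular along field lines, \eqref{mhd} is equivalent to
\begin{equation}\label{sys}
\p_-w_+=\p_+w_-=F,\qquad G(F+N)+\Pi=0,\qquad w_\pm,F\in\V,\quad \Pi\in\V^\perp .
\end{equation}
Moreover $A:=F+N$ satisfies
\begin{equation}\label{line}
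D_\mp\lambda_\pm=\frac{A^1}J=-\frac{\Pi^1+\beta A^2}{1+\beta^2}.
\end{equation}
\end{lem}

\begin{proof}
The first equation of \eqref{sys} is \eqref{cont}. It implies
\begin{equation}\label{diff}
\p_\mp(w_+-w_-)=2\p_xw_\mp .
\end{equation}
Thus $D_-J=-\p_x\xi_-+\lambda_-J_x$ and $D_-\beta=\p_x\eta_-+\lambda_-\beta_x$. Insert these in $JD_-\lambda_+=D_-\xi_+-\lambda_+D_-J$ and in $\delta D_-Z_+^2=D_-(\eta_++\lambda_+\beta)$, and repeat with the signs exchanged. The result is
\begin{equation}\label{acc}
D_\mp\lambda_\pm=A^1/J,\qquad \delta D_\mp Z^2_\pm=A^2+\beta A^1/J .
\end{equation}
The Eulerian gradient of $p$ is $(p_x-h_xp_z/J,\ p_z/J)$. So the Els\"asser form of \eqref{mhd} reads
\[
D_\mp\lambda_\pm+p_x-h_xp_z/J=0,\qquad \delta^2D_\mp Z_\pm^2+p_z/J=0 .
\]
For $\delta>0$ this is $GA+\Pi=0$ with $\Pi=(p_x,\delta^{-1}p_z)$. For $\delta=0$ it is the same equation with $\Pi=(p_x,0)$ and $p_z=0$. Conversely, $\Pi$ has this form by \eqref{zder}. The first row of $GA+\Pi=0$ completes \eqref{line}.

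The map $(t,x,z)\mapsto(t,x,h)$ is bi-Lipschitz, and by \eqref{cont} the operators $D_\pm$ are skew-adjoint for the measure $J\,dz\,dx\,dt=dy\,dx\,dt$. Testing against Lipschitz functions therefore justifies the computation for weak solutions, in both directions.
\end{proof}

\subsection{The null condition}

The matrix $G$ is a smooth function of $w_+-w_-$ and equals the identity at the origin. Moreover
\begin{equation}\label{null}
G\alpha_\pm=\xi_\pm\cdot(\text{a smooth function of }w_+,w_-).
\end{equation}
Hence each term of $GN$ contains a left-moving factor $w_+$ and a right-moving factor $w_-$. Applying $P$ to \eqref{sys} gives
\begin{equation}\label{Feq}
F=-P\big[GN+(G-I)F\big],
\end{equation}
so $F$ and $\Pi$ inherit this structure.

\subsection{Energy notations and the a priori estimate}

Fix a time interval $[0,T]$ and a number $R\ge\max(1,T)$. We use the bounded weights
\[
\rho_\pm=\big(\jp{x\pm t}^{-1}+R^{-1}\big)^{-1}\approx\min(\jp{x\pm t},R),\qquad \Lambda=\rho_+^{2\sigma}\rho_-^{2\sigma}.
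\]
They satisfy $\p_\mp\rho_\pm=0$, $\rho_\pm\ge\frac12$ and $|\p_x\rho_\pm|+|\p_x^2\rho_\pm|\lesssim1$. In Sections 2--7, \emph{implicit constants depend only on $\sigma$}, and not on $\delta,T,R$. Let
\[
\|f\|_*=\sup_{c\in\R}\|f\|_{L^2((c,c+1)\times(0,1))}\approx\sup_{c\in\R}\|\jp{x-c}^{-1}f\|_{L^2(\Omega)} .
\]
The three levels of the energy are collected in
\[
E(t)=\sum_\pm\Big(\big\|\rho_\pm^\sigma|w_\pm|_9\big\|_*+\big\|\rho_\pm^{2\sigma}|w_\pm|_8\big\|_*+\big\|\rho_\pm^{2\sigma}|w_\pm|_5\big\|_{L^\infty}\Big),\qquad \E=\sup_{[0,T]}E(t).
\]
Nonlinear terms will be compared with
\[
Q_k=\rho_-^{-2\sigma}|w_+|_k+\rho_+^{-2\sigma}|w_-|_k .
\]
By definition,
\begin{equation}\label{Q}
\|\rho_+^\sigma\rho_-^\sigma Q_9\|_*+\|\Lambda Q_8\|_*\lesssim\E .
\end{equation}
We call a solution \emph{$x$-smooth} if all $x$-derivatives of $w_\pm,F,\Pi$ lie in $L^\infty_{t,z}L^2_x$ on $[0,T]$. For such a solution $E(t)$ is finite and continuous.

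\begin{prop}\label{Pmain}
If an $x$-smooth solution of \eqref{sys} has $\E$ smaller than a constant depending only on $\sigma$, then $\E\lesssim E(0)+\E^2$.
\end{prop}

\section{Preliminary weighted estimates}

\begin{lem}\label{Lint}
For every $c\in\R$,
\[
\int_0^T\!\!\int_\Omega\jp{x\pm t-c}^{-2}\rho_\mp^{-\sigma}|f||g|\lesssim\sup_t\|f\|_*\,\sup_t\|g\|_* .
\]
\end{lem}

\begin{proof}
The weight is comparable to a constant on each unit interval in $x$. So it suffices to bound
\[
\int_0^T\!\!\int_\R\jp{x\pm t-c}^{-2}\big(\jp{x\mp t}^{-\sigma}+R^{-\sigma}\big)\,dx\,dt .
\]
Using $x+t$ and $x-t$ as variables, this is $\lesssim1+TR^{-\sigma}\lesssim1$.
\end{proof}

\begin{lem}\label{Lproj}
Let $m=\rho_+^a\rho_-^b$ with $0\le a,b\le2\sigma$. Then $\|mPf\|_*\lesssim\|mf\|_*$. For $V\in\V$, $\Pi\in\V^\perp$ and $j\ge0$,
\begin{equation}\label{sob}
\big\|m|V^2|_j\big\|_{L^\infty}\lesssim\big\|m|V|_{j+2}\big\|_*,\qquad
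\big\|m|\Pi^1|_j\big\|_{L^\infty}\lesssim\big\|m|\Pi|_{j+2}\big\|_* .
\end{equation}
\end{lem}

\begin{proof}
For $\delta=0$ we have $Pf=(f^1-\int_0^1f^1dz,0)$, and the first claim is clear. For $\delta>0$, expand $f^1$ in $\cos\pi lz$ and $f^2$ in $\sin\pi lz$. The mode $l=0$ is annihilated by $P$. On a mode $l\ge1$, $P$ is the Fourier multiplier in $x$ with symbol
\[
\frac1{\nu^2+k^2}\begin{pmatrix}\nu^2&i\nu k\\-i\nu k&k^2\end{pmatrix},\qquad \nu=\frac{\pi l}\delta\ge\pi .
\]
Each entry is $0$ or $1$ plus convolution with a kernel bounded by $\nu e^{-\nu|x|}$. The weight $m_c=m\jp{x-c}^{-1}$ satisfies $m_c(x)\lesssim\jp{x-x'}^{4\sigma+1}m_c(x')$, and $\int\nu e^{-\nu|x|}\jp x^{4\sigma+1}dx\lesssim1$. Young's inequality in $x$ and Parseval's identity in $z$ give $\|m_cPf\|_{L^2}\lesssim\|m_cf\|_{L^2}$. Take the supremum over $c$.

On a unit square, $\|g\|_{L^\infty}\lesssim\||g|_1\|_{L^2}+\||g_z|_1\|_{L^2}$. Together with \eqref{zder} this gives \eqref{sob}.
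\end{proof}

\begin{lem}\label{Lprod}
If $\E$ is small, then pointwise
\begin{align}
|GN|_k&\lesssim\E Q_{k+1}&&(k\le8),\label{p1}\\
\big|[\p_x^k,G\alpha_\mp]\p_xw_\pm\big|&\lesssim\E Q_k&&(1\le k\le9),\label{p2}\\
\big|[\p_x^k,G]F\big|&\lesssim\E|F|_{k-1}+(|w_+|_k+|w_-|_k)|F|_3&&(1\le k\le9).\label{p3}
\end{align}
The last term of \eqref{p3} is absent for $k\le5$.
\end{lem}

\begin{proof}
By \eqref{null}, each term in \eqref{p1} or \eqref{p2} is a bounded coefficient times a product of derivatives of $w_+$ and $w_-$, and both signs occur. The total order is at most $10$, so at most one factor has order above $5$. Keep a factor of highest order. Bound one factor of the opposite sign by $\E\rho_\pm^{-2\sigma}$, and the remaining factors by $1$.

In \eqref{p3} the terms are $\p_x^jG\,\p_x^{k-j}F$ with $j\ge1$. If $j\le5$, then $|\p_x^jG|\lesssim\E$. Otherwise $|\p_x^jG|\lesssim|w_+|_k+|w_-|_k$ and $k-j\le3$.
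\end{proof}

\section{Weighted estimate of the pressure}

\begin{lem}\label{Lpres}
Under the assumptions of Proposition \ref{Pmain}, for every weight $m$ as in Lemma \ref{Lproj},
\begin{gather}
\big\|m|F|_k\big\|_*+\big\|m|\Pi|_k\big\|_*\lesssim\E\|mQ_{k+1}\|_*\qquad(k\le8),\label{pr1}\\
|A|_5+|\Pi|_5+|F|_4\lesssim\E^2\Lambda^{-1}.\label{pr2}
\end{gather}
\end{lem}

\begin{proof}
\textbf{Step 1: \eqref{pr1} for $k\le5$.} Differentiate \eqref{Feq}. Lemmas \ref{Lproj} and \ref{Lprod} give
\[
\big\|m|F|_k\big\|_*\lesssim\E\|mQ_{k+1}\|_*+\E\big\|m|F|_k\big\|_* .
\]
The last term is finite and can be absorbed. The bound for $\Pi$ follows from $\Pi=-GF-GN$.

\textbf{Step 2: a first pointwise bound.} Take $m=\Lambda$ and $k=5$. By \eqref{Q} and \eqref{sob},
\begin{equation}\label{pr3}
|F^2|_j+|\Pi^1|_j\lesssim\E^2\Lambda^{-1}
\end{equation}
for $j=3$. Applying \eqref{sob} to $w_\pm$ gives $|\eta_\pm|_6\lesssim\E\rho_\pm^{-2\sigma}$. Since $N^2=\alpha_-\p_x\eta_++\alpha_+\p_x\eta_-$, we obtain
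\[
|N^2|_5+|N^1|_4\lesssim\E^2\Lambda^{-1}.
\]
Now $A^2=F^2+N^2$, and $A^1$ is given by the second equality in \eqref{line}. So \eqref{pr3}, for any $j\le5$, implies $|A|_j\lesssim\E^2\Lambda^{-1}$. In particular $|F|_3\le|A|_3+|N|_3\lesssim\E^2\Lambda^{-1}$.

\textbf{Step 3: higher orders.} By Step 2, \eqref{p3} improves to
\begin{equation}\label{p4}
\big|[\p_x^k,G]F\big|\lesssim\E|F|_{k-1}+\E Q_k\qquad(1\le k\le9).
\end{equation}
Step 1 therefore works for all $k\le8$, which proves \eqref{pr1}. With $m=\Lambda$ and $k=7$, Step 2 gives \eqref{pr3} for $j=5$. The bound for $A$ in \eqref{pr2} follows, and the other two come from $\Pi=-GA$ and $F=A-N$.
\end{proof}

\section{Weighted energy estimates}

\subsection{The linear estimate}

Let $\varepsilon$ be small, and let the coefficients come from functions $w_\pm$ with $\p_\mp w_\pm=F$ and
\begin{equation}\label{coef}
|w_\pm|_1\le\varepsilon\rho_\pm^{-2\sigma},\qquad |F|\le\varepsilon\Lambda^{-1}.
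\end{equation}
We consider $W_\pm\in\V$ such that
\begin{equation}\label{lin}
\begin{gathered}
\p_-W_+=\p_+W_-=\Phi,\\
G(\Phi+\alpha_-\p_xW_++\alpha_+\p_xW_-)=f+\p_x\Psi,\qquad\Psi\in\V^\perp .
\end{gathered}
\end{equation}
We assume that $W_\pm,\Psi\in L^\infty_tL^2_zH^1_x$ and $\Phi,f\in L^\infty_tL^2$.

\begin{lem}\label{Llin}
With suprema taken over $[0,T]$,
\begin{align}
\sup\sum_\pm\|\rho_\pm^\sigma W_\pm\|_*&\lesssim\sum_\pm\|\rho_\pm^\sigma W_\pm(0)\|_*+\sup\|\rho_+^\sigma\rho_-^\sigma(f,\Psi)\|_*,\label{e1}\\
\sup\|\rho_\pm^{2\sigma}W_\pm\|_*&\lesssim\|\rho_\pm^{2\sigma}W_\pm(0)\|_*+\sup\|\Lambda(f,\Psi)\|_*+\varepsilon\sup\|\rho_\mp^\sigma\p_xW_\mp\|_* .\label{e2}
\end{align}
\end{lem}

\begin{proof}
We estimate $W_+$. The estimate of $W_-$ is its mirror image under $x\mapsto-x$. Let $\kappa\in\{\sigma,2\sigma\}$ and $c\in\R$, and put
\[
\chi=\jp{x+t-c}^{-2},\qquad \omega=\rho_+^{2\kappa}\chi .
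\]
Then $\p_-\omega=0$ and $|\omega_x|+|\omega_{xx}|\lesssim\omega$. For a symmetric matrix $K$ write $K[W]=KW\cdot W$. Multiply \eqref{lin} by $2\omega W_+$ and integrate over $[0,t]\times\Omega$.

\textbf{The diagonal terms.} We have
\begin{equation}\label{id1}
\begin{split}
2\omega G(\Phi+\alpha_-\p_xW_+)\cdot W_+={}&\p_-(\omega G[W_+])+\p_x(\omega\alpha_-G[W_+])\\
&-\big(\omega\p_-G+\p_x(\omega\alpha_-G)\big)[W_+].
\end{split}
\end{equation}
By \eqref{diff}, $|\p_-G|\lesssim|\p_xw_-|$. Hence the last line is $O(\varepsilon\chi\rho_-^{-2\sigma}|\rho_+^\kappa W_+|^2)$.

\textbf{The pressure term.} Write $W_+=(\Theta_z,-\delta\Theta_x)$ with $\Theta=\int_0^zW^1_+$. The field $((\omega\Theta)_z,-\delta(\omega\Theta)_x)$ lies in $\V$, and it equals $\omega W_+-(0,\delta\omega_x\Theta)$. Since $\p_x\Psi\in\V^\perp$,
\[
\int_\Omega\p_x\Psi\cdot\omega W_+=\int_\Omega\p_x\Psi^2\,\delta\omega_x\Theta=-\int_\Omega\Psi^2\big(\delta\omega_{xx}\Theta-\omega_xW_+^2\big).
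\]
For each $x$ we have $\|\Theta\|_{L^2_z}\le\|W_+\|_{L^2_z}$. By Lemma \ref{Lint}, the right side of \eqref{lin} thus contributes at most
\begin{equation}\label{src}
C\sup\|\rho_+^\kappa\rho_-^\sigma(f,\Psi)\|_*\,\sup\|\rho_+^\kappa W_+\|_* .
\end{equation}

\textbf{The cross term for $\kappa=\sigma$.} Let $Y=W_+-W_-$. As in \eqref{diff}, $\p_-Y=2\p_xW_-$. Writing $W_+=W_-+Y$, we get
\begin{equation}\label{id2}
\begin{split}
2\omega\alpha_+G\p_xW_-\cdot W_+={}&\p_x(\omega\alpha_+G[W_-])+\tfrac12\p_-(\omega\alpha_+G[Y])\\
&-\p_x(\omega\alpha_+G)[W_-]-\tfrac12\omega\,\p_-(\alpha_+G)[Y].
\end{split}
\end{equation}
Here the heavy weight in \eqref{coef} is needed. Using \eqref{null}, $\p_-w_+=F$ and $\p_-w_-=F-2\p_xw_-$, we find
\[
|\omega\alpha_+|+|\p_x(\omega\alpha_+G)|\lesssim\varepsilon\chi,\qquad \omega|\p_-(\alpha_+G)|\lesssim\varepsilon\chi\rho_-^{-2\sigma}.
\]
So the last line of \eqref{id2} is $O\big(\varepsilon\chi\rho_-^{-2\sigma}(|\rho_-^\sigma W_-|^2+|W_+|^2)\big)$.

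Let $\mathcal A$ be the left side of \eqref{e1}, let $\mathcal A_0$ be its initial value, and let $\mathcal B$ be the last term of \eqref{e1}. The boundary terms $\int_\Omega\omega\alpha_+G[Y]$ are $O(\varepsilon\mathcal A^2)$. By Lemma \ref{Lint} and \eqref{src},
\[
\int_\Omega\chi|\rho_+^\sigma W_+(t)|^2\lesssim\mathcal A_0^2+\varepsilon\mathcal A^2+\mathcal A\mathcal B .
\]
Take the supremum over $c$ and $t$, add the estimate for $W_-$, and absorb. This proves \eqref{e1}.

\textbf{The cross term for $\kappa=2\sigma$.} Now we move $G\alpha_+\p_xW_-$ into $f$. Since
\[
\|\rho_+^{2\sigma}\rho_-^\sigma G\alpha_+\p_xW_-\|_*\lesssim\varepsilon\|\rho_-^\sigma\p_xW_-\|_*,
\]
\eqref{id1}, \eqref{src} and Lemma \ref{Lint} give \eqref{e2}.
\end{proof}

\subsection{The first two levels}

Under the assumptions of Proposition \ref{Pmain}, \eqref{coef} holds with $\varepsilon\lesssim\E$, by \eqref{pr2}. For $1\le k\le9$, the functions $W_\pm=\p_x^kw_\pm$ satisfy \eqref{lin} with
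\[
\Psi=-\p_x^{k-1}\Pi,\qquad f=-[\p_x^k,G]F-[\p_x^k,G\alpha_-]\p_xw_+-[\p_x^k,G\alpha_+]\p_xw_- .
\]
For $k=0$ we take $\Psi=0$ and $f=-\Pi$. By \eqref{p2}, \eqref{p4} and \eqref{pr1},
\[
\|m(f,\Psi)\|_*\lesssim\E\|mQ_{\max(k,1)}\|_* .
\]
Use \eqref{e1} for $k\le9$ and \eqref{e2} for $k\le8$. The last term of \eqref{e2} involves at most nine derivatives with the light weight, so it is $O(\E^2)$. With \eqref{Q} we conclude that
\begin{equation}\label{two}
\sup_{[0,T]}\sum_\pm\Big(\big\|\rho_\pm^\sigma|w_\pm|_9\big\|_*+\big\|\rho_\pm^{2\sigma}|w_\pm|_8\big\|_*\Big)\lesssim E(0)+\E^2 .
\end{equation}

\section{Weighted estimates along characteristics}

We keep the assumptions of Proposition \ref{Pmain} and work at a fixed $z$. Along an integral curve of $D_\mp$, the quantity $x\mp t$ is monotone, with speed at least $1$. Hence $\int_0^T\rho_\mp^{-2\sigma}dt\lesssim1$ along the curve. Also $|D_\mp\rho_\pm^{2\sigma}|\lesssim\E\rho_\mp^{-2\sigma}\rho_\pm^{2\sigma}$. Integrating $D_\mp(\rho_\pm^{2\sigma}g)$ and absorbing, we obtain for bounded $g$
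\begin{equation}\label{char}
\sup_{t,x}\rho_\pm^{2\sigma}|g|\lesssim\sup_x\rho_\pm^{2\sigma}|g(0)|+\sup_{t,x}\Lambda|D_\mp g| .
\end{equation}

\begin{proof}[Proof of Proposition \ref{Pmain}]
By \eqref{rec}, $|\lambda_\pm|_5\approx|\xi_\pm|_5$. For $j\le5$, \eqref{line} gives
\[
D_\mp\p_x^j\lambda_\pm=\p_x^j(A^1/J)-[\p_x^j,\lambda_\mp]\p_x\lambda_\pm .
\]
The right side is $O(\E^2\Lambda^{-1})$ by \eqref{pr2}. So \eqref{char} yields $\rho_\pm^{2\sigma}|\xi_\pm|_5\lesssim E(0)+\E^2$. The same bound for $\eta_\pm$ follows from \eqref{sob} and \eqref{two}. Together with \eqref{two}, this proves the proposition.
\end{proof}

\begin{lem}\label{Llip}
If \eqref{lip} holds, then for almost all $z,z'\in I$
\[
\rho_\pm^{2\sigma}|\lambda_\pm(t,x,z)-\lambda_\pm(t,x,z')|\lesssim(M+\E^2)|z-z'| .
\]
\end{lem}

\begin{proof}
Write $\Delta g=(g(z)-g(z'))/(z-z')$, and let $K=\sup_{t,x}\sum_\pm\rho_\pm^{2\sigma}|\Delta\lambda_\pm|$, which is finite. By \eqref{zder} and \eqref{pr2},
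\[
|\Delta\Pi^1|+|\Delta F^2|\lesssim\E^2\Lambda^{-1},\qquad |\Delta\eta_\pm|_1\lesssim\E\rho_\pm^{-2\sigma}.
\]
Also $|\Delta\alpha_\pm|\lesssim K\rho_\pm^{-2\sigma}$. Insert $A^2=F^2+\alpha_-\p_x\eta_++\alpha_+\p_x\eta_-$ in the last expression of \eqref{line}. This gives $|\Delta(A^1/J)|\lesssim(\E K+\E^2)\Lambda^{-1}$. With $D_\mp$ evaluated at $z$,
\[
D_\mp\Delta\lambda_\pm=\Delta(A^1/J)-\Delta\lambda_\mp\,\p_x\lambda_\pm(z').
\]
Thus \eqref{char} gives $K\lesssim M+\E K+\E^2$, and we absorb $\E K$.
\end{proof}

\section{Global solutions and the hydrostatic limit}

\subsection{A stability estimate uniform in time}

\begin{lem}\label{Lstab}
Let $w_\pm$ solve \eqref{sys}. Let $\tilde w_\pm\in\V$ solve it up to an error $e\in L^\infty_tL^2_zH^1_x$:
\[
\p_\mp\tilde w_\pm=\tilde F,\qquad \tilde G(\tilde F+\tilde N)+\tilde\Pi=e,\qquad\tilde\Pi\in\V^\perp .
\]
Suppose that, with $\varepsilon$ small, both satisfy
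\[
|w_\pm|_2\le\varepsilon\jp{x\pm t}^{-2\sigma},\qquad |F|_1\le\varepsilon\jp{x+t}^{-2\sigma}\jp{x-t}^{-2\sigma}.
\]
Then $d(t)=\sum_\pm\|\rho_\pm^\sigma|w_\pm-\tilde w_\pm|_1\|_*$ satisfies
\[
\sup d\lesssim d(0)+\sup\big\|\rho_+^\sigma\rho_-^\sigma|e|_1\big\|_* .
\]
\end{lem}

\begin{proof}
Put $W_\pm=w_\pm-\tilde w_\pm$, $\Phi=F-\tilde F$ and $\Xi=\Pi-\tilde\Pi$. Then
\begin{equation}\label{deq}
G(\Phi+\alpha_-\p_xW_++\alpha_+\p_xW_-)=f_0-\Xi,
\end{equation}
where
\[
f_0=-e-(G-\tilde G)\tilde F-\sum_\pm(G\alpha_\mp-\tilde G\tilde\alpha_\mp)\p_x\tilde w_\pm .
\]
By \eqref{null}, $|G\alpha_\pm-\tilde G\tilde\alpha_\pm|_1\lesssim|W_\pm|_1+\varepsilon\rho_\pm^{-2\sigma}|W_\mp|_1$. Hence
\[
|f_0|_1\lesssim|e|_1+\varepsilon\big(\rho_-^{-2\sigma}|W_+|_1+\rho_+^{-2\sigma}|W_-|_1\big).
\]
Let $m=\rho_+^\sigma\rho_-^\sigma$. Apply $P$ to \eqref{deq} and argue as in Step 1 of Lemma \ref{Lpres}. We get
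\[
\big\|m|f_0|_1\big\|_*+\|m\Phi\|_*+\|m\Xi\|_*\lesssim\varepsilon d+\big\|m|e|_1\big\|_* .
\]
Now apply \eqref{e1} twice. For $W_\pm$ take $f=f_0-\Xi$ and $\Psi=0$. For $\p_xW_\pm$ take $\Psi=-\Xi$ and
\[
f=\p_xf_0-G_x\Phi-\sum_\pm(G\alpha_\mp)_x\,\p_xW_\pm .
\]
In both cases $\|m(f,\Psi)\|_*\lesssim\varepsilon d+\|m|e|_1\|_*$. Absorbing $\varepsilon\sup d$ finishes the proof.
\end{proof}

Letting $R\to\infty$ and then $T\to\infty$, we may use the lemma for global solutions with $\rho_\pm=\jp{x\pm t}$. Since $\sigma>1$, $d(t)$ then controls $\||W_\pm|_1\|_{L^2(\Omega)}$.

\subsection{Proof of Theorems \ref{T1} and \ref{T3}}

First mollify the data in $x$. This preserves \eqref{data} and \eqref{lip} up to a constant factor, and $E(0)\lesssim\epsilon$ for all $\delta$ and $R$. Proposition \ref{Ploc} below gives an $x$-smooth local solution. On any interval of existence, Proposition \ref{Pmain} and the continuity of $E$ give $\E\lesssim\epsilon$. Let $R\to\infty$. The resulting bound controls the $X^4$ norm of Proposition \ref{Ploc} by $C\epsilon$. So the solution extends in steps of length one to all $t\ge0$. By \eqref{pr2} it satisfies \eqref{decay}.

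By Lemma \ref{Lstab} with $e=0$, these solutions form a Cauchy family in $L^\infty_tL^2$ as the mollification is removed. The limit inherits the bounds on $\E$, the bounds \eqref{pr2} and those of Lemma \ref{Llip}. The coefficients converge strongly and $F,\Pi$ converge weakly, so the limit solves \eqref{sys}. By Lemma \ref{Lsys} it solves \eqref{mhd}. Uniqueness is Lemma \ref{Luniq}.

Assume \eqref{lip}. By \eqref{decay}, $\lambda_\pm$, $\zeta_\pm$ and $h_x$ are Lipschitz in $(t,x)$. They are Lipschitz in $z\in I$ by Lemma \ref{Llip} and the identity $\p_z\zeta_\pm=-\p_x\xi_\pm$. The change of variables is uniformly bi-Lipschitz, so \eqref{rec} gives the last assertion of Theorem \ref{T1}.

Theorem \ref{T3} is Lemma \ref{Lstab} with $e=0$. The second derivative of the data accounts for $\eta_\pm(0)$. \qed

\subsection{Proof of Theorem \ref{T2}}

Here $\rho_\pm=\jp{x\pm t}$, and a bar marks quantities of the hydrostatic solution. Fix $\delta>0$ and set
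\[
\tilde w_\pm=(\bar\xi_\pm,\delta\bar\zeta_\pm).
\]
These fields lie in the space $\V$ belonging to $\delta$, and have the same initial values as $w_\pm^\delta$. They satisfy $\p_-\tilde w_+=\p_+\tilde w_-$ and, by \eqref{decay}, the bounds required in Lemma \ref{Lstab}. The coefficients $J,\lambda_\pm,\alpha_\pm$ of $\tilde w$ are those of the hydrostatic solution, and $\tilde\beta=\delta\bar h_x$. Let
\[
r=\bar h_x\bar A^1+\bar J\big(\p_-\bar\zeta_++\bar\alpha_-\p_x\bar\zeta_++\bar\alpha_+\p_x\bar\zeta_-\big).
\]
By \eqref{decay} and \eqref{rec}, $|r|_2\lesssim\epsilon^2\Lambda^{-1}$. Since $\bar A^1/\bar J=-\bar p_x$,
\[
\tilde G(\tilde F+\tilde N)=\big(-\bar p_x+\delta^2\bar h_xr/\bar J,\ \delta r\big).
\]
The second component is only $O(\delta)$, but it can be absorbed into the pressure. Define
\[
\tilde\Pi=\Big(\bar p_x-\delta^2\int_0^zr_x,\ -\delta r\Big).
\]
As $\bar p$ does not depend on $z$, \eqref{zder} shows that $\tilde\Pi\in\V^\perp$. The remaining error is
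\[
e=\delta^2\Big(\bar h_xr/\bar J-\int_0^zr_x,\ 0\Big),\qquad |e|_1\lesssim\delta^2\epsilon^2\Lambda^{-1}.
\]
Lemma \ref{Lstab} with $d(0)=0$ gives the first estimate of the theorem.

By \eqref{rec}, the same $L^2$ bound holds for $h^\delta-\bar h$ and for $Z^\delta_\pm(h^\delta)-\bar Z_\pm(\bar h)$, where we display only the Eulerian argument $y$. Under \eqref{lip},
\[
|Z^\delta_\pm(h^\delta)-\bar Z_\pm(h^\delta)|\le|Z^\delta_\pm(h^\delta)-\bar Z_\pm(\bar h)|+C(M+\epsilon)|h^\delta-\bar h| .
\]
Since $\p_zh^\delta\approx1$, the Eulerian estimate follows. \qed

\section{Local solutions}

No weights are used in this section. Suppose that $\p_\mp w_\pm=F$, that $w_\pm$ is small in $L^\infty$, and that $\p_xw_\pm$ and $F$ are bounded. For fixed $z$ define
\[
\mathfrak e(W)=\int_\R\Big(G[W_+]+G[W_-]+\tfrac12(\alpha_+-\alpha_-)G[W_+-W_-]\Big)dx\approx\sum_\pm\|W_\pm\|_{L^2_x}^2 .
\]
Let $\p_\mp W_\pm=\Phi$ and $G(\Phi+\alpha_-\p_xW_++\alpha_+\p_xW_-)=g$. Adding \eqref{id1}, \eqref{id2} and their mirror images, with $\omega=1$, gives
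\begin{equation}\label{loc}
\frac d{dt}\mathfrak e(W)\le C\mathfrak e(W)+2\int_\R g\cdot(W_++W_-)\,dx .
\end{equation}

\begin{lem}\label{Luniq}
Let $w$ and $\tilde w$ be regular along field lines, with $w_\pm$ small in $L^\infty$. Suppose that they solve \eqref{sys} up to errors whose difference is $e$. Then on bounded time intervals
\[
\sum_\pm\|(w_\pm-\tilde w_\pm)(t)\|_{L^2}\le C\sum_\pm\|(w_\pm-\tilde w_\pm)(0)\|_{L^2}+C\int_0^t\|e\|_{L^2},
\]
where $C$ depends on the interval and on the bounds for $w$ and $\tilde w$.
\end{lem}

\begin{proof}
The difference satisfies \eqref{deq} with $|f_0|\le C(|W_+|+|W_-|+|e|)$. Integrate \eqref{loc} in $z$. The term $\Xi\in\V^\perp$ drops out, and Gronwall's inequality applies.
\end{proof}

For $k\ge3$ let $\|f\|_{X^k}=\|f\|_{L^2_zH^k_x}+\|f\|_{L^\infty_zH^{k-2}_x}$. These spaces are algebras, by the Moser inequalities in $x$, and $X^3\subset L^\infty$. By \eqref{zder},
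\begin{equation}\label{gain}
\|V^2\|_{L^\infty_zH_x^{k-1}}\lesssim\|V\|_{L^2_zH_x^k},\qquad \|\Pi^1\|_{L^\infty_zH_x^{k-1}}\lesssim\|\Pi\|_{L^2_zH_x^k}
\end{equation}
for $V\in\V$ and $\Pi\in\V^\perp$. If $f=V+\Pi$, then $V^1=f^1-\Pi^1$. Hence $P$ is bounded on $X^k$, uniformly in $\delta$.

\begin{prop}\label{Ploc}
There is $\epsilon_1>0$, independent of $\delta$, with the following property. If $w_\pm(0)\in\V$ belongs to every $X^k$ and $\|w_\pm(0)\|_{X^4}\le\epsilon_1$, then \eqref{sys} has an $x$-smooth solution on $[0,1]$.
\end{prop}

\begin{proof}
Write $w=(w_+,w_-)$. Let $S_n$ be the projection onto $x$-frequencies of modulus at most $n$. It commutes with $P$. We solve
\begin{equation}\label{gal}
\p_\mp w_\pm=F,\qquad S_n[G(F+N)]+\Pi=0,
\end{equation}
with $w_\pm,F\in S_n\V$, $\Pi\in S_n\V^\perp$ and data $S_nw_\pm(0)$. The second equation means $F=-PS_n[GN+(G-I)F]$. While $\|w\|_{X^4}$ is small, a Neumann series in $X^3$ determines $F$ as a locally Lipschitz function of $w$. So \eqref{gal} is an ordinary differential equation in a Banach space.

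We claim that for every $k\ge4$, uniformly in $n$,
\begin{equation}\label{tame}
\|F\|_{X^{k-1}}+\|\Pi\|_{X^{k-1}}\le C_k\|w\|_{X^k}.
\end{equation}
The case $k=4$ has just been shown. For $k>4$, apply $\p_x^{k-4}$ to the equation for $F$ and estimate in $X^3$. The term $(G-I)\p_x^{k-4}F$ is absorbed as before, with a smallness condition independent of $k$. By the Moser inequalities the other terms are bounded by $C_k(\|F\|_{X^{k-2}}+\|w\|_{X^k})$. Induction gives \eqref{tame}.

Apply \eqref{loc} to $\p_x^iw$ for $i\le j$. Since $S_nw=w$, the operator $S_n$ disappears from the pairing. The commutators are bounded in $L^2_x$ by $C_j(\|w\|_{H^j_x}+\|F\|_{H_x^{j-1}})$. The pressure contributes
\[
-2\int_\R\p_x^i\Pi\cdot\p_x^i(w_++w_-)\,dx .
\]
For $j=k$ we integrate in $z$, and this term vanishes. For $j=k-2$ we keep $z$ fixed. After one integration by parts in the second component, the term is bounded by
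\[
C_k\sum_\pm\Big(\|\Pi^1\|_{H_x^{k-2}}\|\xi_\pm\|_{H_x^{k-2}}+\|\Pi^2\|_{H_x^{k-3}}\|\eta_\pm\|_{H_x^{k-1}}\Big)\le C_k\|w\|_{X^k}^2,
\]
by \eqref{gain} and \eqref{tame}. Integrating in time and taking the supremum in $z$, we obtain
\[
\|w(t)\|_{X^k}^2\le C_k\|w(0)\|_{X^k}^2+C_k\int_0^t\|w\|_{X^k}^2 .
\]
The case $k=4$ keeps the solution small on $[0,1]$ if $\epsilon_1$ is small. The other cases give bounds in every $X^k$ that are independent of $n$.

These solutions satisfy \eqref{sys} up to the error $(1-S_n)[G(F+N)]$, which is $O(1/n)$ in $L^2$. By Lemma \ref{Luniq} they converge in $L^\infty_tL^2$. The limit inherits the bounds in $X^k$ and \eqref{tame}, and solves \eqref{sys}.
\end{proof}

\end{document}
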